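\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\widehat X}
\newcommand{\tH}{\widetilde H}
\newcommand{\bH}{\overline H}
\newcommand{\II}{\mathcal I}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\epsilon}
\newcommand{\du}{\delta_\ell u}

\title{On the exact structure functions, skewness and regularity of a multifractal random field modeling turbulence}
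\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the small scale behavior of the one-dimensional velocity field $u$ of Chevillard, Garban, Rhodes and Vargas, for every Hurst index $H\ne\frac12$ and every intermittency parameter with $0<2\gamma^2<1$.
\begin{enumerate}
\item[(i)] Intermittency. The moment of order $q>0$ is finite if and only if $q<1+H/(2\gamma^2)$, and we find the equivalent of $\E|u(x+\ell)-u(x)|^q$ on this whole range. For $H<\frac12$ the lognormal exponent stated for this field is correct exactly when $q>\frac23$. Another parabola takes over below $\frac23$, and a logarithm appears at $\frac23$.
\item[(ii)] Skewness. We prove the sign assumption on which the $4/5$-law for $u$ rested, and we find the sign of the skewness whenever it exists.
\item[(iii)] Regularity. The field is continuous if and only if $h_*=H+2\gamma^2-2\sqrt2\gamma\ge0$. The optimal H\"older exponent is $h_*$, and it is attained.
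\end{enumerate}
Changing one exponent in the definition of $u$ gives a field which obeys the $4/5$-law and has the lognormal spectrum at every positive order where its moments are finite.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General words on the problem}

Kolmogorov's theory of turbulence \cite{Kol41,Kol62} asks for a random velocity field whose increments are both intermittent and negatively skewed. Chevillard, Garban, Rhodes and Vargas \cite{CGRV} proposed such a field on the line. It is a double Wiener integral against a white noise weighted by a Gaussian multiplicative chaos (GMC). Their main theorem gives a range of finite moments, and states that the field is continuous and that its structure functions have lognormal exponents on that range. They obtain the skewness conditionally on the sign of a special function, which they checked numerically.

This paper gives the sharp form of each of these statements. In two places the sharp form corrects the statement of \cite{CGRV}: the lognormal exponent fails at low orders, and continuity fails for strong intermittency. All references to \cite{CGRV} are to its arXiv version of December 2017.

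The results are stated next. Section \ref{s.pheno} recalls earlier work and explains where the exponents come from. Section \ref{s.proofs} treats existence, integrability, skewness and regularity. Section \ref{s.equiv} proves the equivalents of the structure functions, and the appendix proves the sign assumption.

\subsection{Notations and main results}

Let $\X$ be the centered Gaussian field with covariance $\ln_+\frac1{|x-y|}$. Let $\X_\eps$, $0<\eps\le1$, be its mollification at scale $\eps$ by a smooth compactly supported probability density, and set $c_\eps=\E[\X_\eps(0)^2]$. Let $\varphi$ be smooth, even and compactly supported, with $\varphi(0)=1$. Let $|x|_\eps$ be even, positive and continuous, with $|x|_\eps\ge c|x|$ and $|x|_\eps\to|x|$ locally uniformly. Throughout the paper
\begin{equation}\label{hyp}
0<2\gamma^2<1,\qquad H\in\,]0,1[\,\setminus\{\tfrac12\},\qquad -\min(H,\tfrac12,1-2\gamma^2)<\tH\le0,
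\end{equation}
with $\gamma>0$, and we write $\bH=H+\tH$.

\begin{definition}[The field]
Let $W$ be a white noise independent of $\X$. With
\[
\phi(x)=\varphi(x)|x|^{H-\frac12},\qquad k_\eps(x)=x\,|x|_\eps^{\tH-\frac32}\,1_{|x|\le1},
\]
define the double Wiener integral
\[
u_\eps(x)=\iint\phi(x-y)k_\eps(y-z)\,e^{\gamma\X_\eps(y)+\gamma\X_\eps(z)-2\gamma^2c_\eps}\,W(dy)W(dz).
\]
\end{definition}

The field of \cite[Definition 1.1]{CGRV} is the case $\tH=0$. Then \eqref{hyp} covers all the parameters considered there with $\gamma\neq0$, except $H=\frac12$, for which $\phi$ and the field are smooth. The parameter $\tH$ appears with nonnegative values in \cite[Section 4]{CGRV}. We need negative values for Corollary \ref{c.K62}.

Set $q_*=1+\frac{\bH}{2\gamma^2}$ and
\begin{equation}\label{xi}
\xi_1(q)=(\bH+2\gamma^2)q-2\gamma^2q^2,\qquad
\xi_2(q)=(H+\gamma^2)q-\frac{\gamma^2}2q^2,\qquad \xi_3(q)=q.
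\end{equation}
Let $\tau(q)$ be the smallest of these three numbers, and let $m(q)\in\{1,2,3\}$ be the number of them that are equal to $\tau(q)$.

\begin{theorem}\label{t.main}
Assume \eqref{hyp}. Then:
\begin{enumerate}
\item The finite dimensional marginals of $u_\eps$ converge in law to those of a stationary process $u$. For $q>0$ and $x\ne y$, each of
\[
\sup_{\eps}\E|u_\eps(x)|^q,\qquad \E|u(x)|^q,\qquad \E|u(x)-u(y)|^q
\]
is finite if and only if $q<q_*$.
\item For every $0<q<q_*$ there is $C_q\in\,]0,\infty[$ such that, as $\ell\to0^+$,
\begin{equation}\label{main}
\E|u(x+\ell)-u(x)|^q\sim C_q\,\ell^{\tau(q)}\Big(\ln\frac1\ell\Big)^{m(q)-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rem}
Take $\tH=0$. Theorem 1.2 of \cite{CGRV} states the equivalent $C_q\ell^{\xi_1(q)}$ for all $q<\frac1{2\gamma^2}\wedge q_*$; the estimates there are written out for $q\ge2$. By Theorem \ref{t.main}, that equivalent holds at an order $q>0$ if and only if
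\[
\max\Big(\frac23,\,1-\frac{1-H}{2\gamma^2}\Big)<q<q_*.
\]
So the restriction $q<\frac1{2\gamma^2}$, which matters when $H+2\gamma^2>1$, can be dropped, but the low orders must be excluded. If $H+\gamma^2\le1$, in particular if $H<\frac12$, the right side of \eqref{main} is
\[
C_q\,\ell^{\xi_2(q)}\quad(q<\tfrac23),\qquad C_q\,\ell^{\xi_1(q)}\ln\tfrac1\ell\quad(q=\tfrac23),\qquad C_q\,\ell^{\xi_1(q)}\quad(\tfrac23<q<q_*).
\]
\end{rem}

We turn to sample paths. Set $h_*=\bH+2\gamma^2-2\sqrt2\gamma$.

\begin{theorem}\label{t.paths}
Assume \eqref{hyp}. Then:
\begin{enumerate}
\item If $h_*\ge0$, the process $u$ has a continuous modification, and this modification is almost surely locally H\"older with exponent $h_*$.
\item For every $h>h_*$, almost surely, the ratio $|u(x)-u(y)|/|x-y|^h$ is unbounded over the dyadic rationals $x\ne y$ of every open interval. In particular, if $h_*<0$, every modification of $u$ is unbounded on every interval.
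\end{enumerate}
\end{theorem}

Corollary 1.3 of \cite{CGRV} gives the exponents $h<h_*$, and its authors expected this threshold not to be optimal. Theorem \ref{t.paths} shows that it is optimal and that the endpoint is reached.

The skewness is governed by the function
\begin{equation}\label{fH}
f_H(h)=\int\Phi(x)\Phi(x+h)^2dx,\qquad \Phi(x)=|x+\tfrac12|^{H-\frac12}-|x-\tfrac12|^{H-\frac12}.
\end{equation}
It is finite, except that $f_H(1)=+\infty$ when $H\le\frac16$. The next statement is Assumption 1.5 of \cite{CGRV}.

\begin{theorem}\label{t.sign}
For all $H\in\,]0,1[\,\setminus\{\frac12\}$ and all $h>0$, one has $(\frac12-H)f_H(h)>0$.
\end{theorem}

By Theorem \ref{t.main}, the cube of an increment is integrable if and only if $4\gamma^2<\bH$. We treat all these cases.

\begin{proposition}\label{p.skew}
Assume \eqref{hyp} and $4\gamma^2<\bH$. Put $\mu=\frac12+4\gamma^2-\tH\in\,]\frac12,\frac32[$. Then, as $\ell\to0^+$,
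\[
\ell^{-\xi_1(3)}\,\E\big[(u(x+\ell)-u(x))^3\big]\longrightarrow C_3'=-12\,r(\mu)\int_0^\infty f_H(h)h^{1-3\mu}dh,
\]
where
\[
r(\mu)=\frac{\Gamma(1-\mu)^2}{\Gamma(2-2\mu)}\Big(\frac1{|\cos\pi\mu|}-1\Big),\qquad r(1)=0.
\]
The constant $C_3'$ has the sign of $(H-\frac12)(1-\mu)$, and it vanishes only for $\mu=1$.
\end{proposition}

\begin{rem}
For $\tH=0$ and $\gamma^2<\frac18$, this expression for $C_3'$ is due to \cite{CGRV}, with $r$ given as an integral. The skewness changes sign at $\gamma^2=\frac18$. On the line $H=\frac13+4\gamma^2$, where $\xi_1(3)=1$, the $4/5$-law with $C_3'<0$ therefore holds exactly for $\gamma^2\in\,]0,\frac1{24}[\,\cup\,]\frac18,\frac16[$. This includes the experimental value $4\gamma^2=0.025$.
\end{rem}

Finally, a negative $\tH$ removes the transition at low orders.

\begin{corollary}\label{c.K62}
Let $0<\gamma^2<\frac1{30}$, $H=\frac13+5\gamma^2$ and $\tH=-\gamma^2$. Then $u$ is stationary and H\"older continuous, and there are constants $C,C_q\in\,]0,\infty[$ such that
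\[
\E\big[(u(x+\ell)-u(x))^3\big]\sim-C\ell,\qquad
\E|u(x+\ell)-u(x)|^q\sim C_q\,\ell^{\frac q3-2\gamma^2q(q-3)}
\]
for all $0<q<3+\frac1{6\gamma^2}$. The moments of all higher orders are infinite.
\end{corollary}

Indeed, for these values $\xi_2(q)-\xi_1(q)=\frac32\gamma^2q^2$, $\xi_1(q)<q$, $H<\frac12$, $\mu<1$ and $h_*=6(\gamma-\frac{\sqrt2}6)^2>0$.

\section{Kolmogorov's phenomenology, and origin of the three exponents}\label{s.pheno}

\subsection{Earlier constructions}

In Kolmogorov's picture \cite{Fri95}, the signed third moment of an increment over a distance $\ell$ is negative and proportional to $\ell$. The absolute moments follow power laws whose exponent is not linear in $q$. The exponent proposed in \cite{Kol62} is the lognormal one of Corollary \ref{c.K62}.

Kahane's multiplicative chaos \cite{Kah85,RV14} produces such exponents, and Robert and Vargas \cite{RV08} used it to build velocity fields. Adding skewness is harder. Bacry, Duvernet and Muzy \cite{BDM12} obtained it for $H>\frac12$. The three-dimensional field of \cite{PGC16} was studied numerically and perturbatively, and \cite{ACM21} studies related complex-valued fields in a dynamical setting. The field of \cite{CGRV} was designed to reach $H<\frac12$. Recently Hamzehloo \cite{Ham26} characterized the exponents compatible with the $4/5$-law for bounded increments whose laws are prescribed one scale at a time. That paper still quotes the $4/5$-law of \cite{CGRV} as conditional, and we know of no earlier proof of Theorem \ref{t.sign}.

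\subsection{Our approach}

The following computation is only a guide to the proofs. Write the GMC mass of $[-r,r]$ as $re^{B(r)}$, where $B$ is roughly a drifted Brownian motion in the time $\ln\frac1r$. An increment over a distance $\ell$ is a double integral. For $\ell\le r\le R\le1$, the part where $|y|\approx r$ and $|z|\approx R$ has size $\ell r^{H-1}R^{\tH}e^{(B(r)+B(R))/2}$. Its moment of order $q$ is about
\[
R^{\xi_1(q)}\,(r/R)^{\xi_2(q)}\,(\ell/r)^{\xi_3(q)}.
\]
The lognormal exponent comes from $r\approx R\approx\ell$. The exponent $\xi_2$ comes from $r\approx\ell$, $R\approx1$, where only one of the two noises feels the intermittency. The exponent $\xi_3$ comes from $r\approx R\approx1$. When exponents tie, a whole segment or triangle of pairs of scales contributes, and this produces the logarithms.

We take from \cite{CGRV} the symmetrization of the kernel, the use of hypercontractivity and the function $f_H$. The endpoint in Theorem \ref{t.paths} adapts the local time argument of A\"id\'ekon, Hu and Shi \cite{AHS24} for branching random walks.

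\section{Proofs of existence, skewness and regularity}\label{s.proofs}

We write
\[
\lambda=2\gamma^2,\qquad\psi(p)=\lambda p(p-1),\qquad\psi_+=\max(\psi,0),
\]
so that $\xi_1(q)=q\bH-\psi(q)$ and $\xi_2(q)=qH-\psi(q/2)$. For $0<q<q_*$ we have
\begin{equation}\label{range}
\xi_1(q)>0,\qquad q/2<1/\lambda,\qquad\psi_+(q/2)<qH/4 .
\end{equation}
The positive constants $c,C$ may change from line to line. The triangle inequality in $L^q$ means subadditivity of $\E|\cdot|^q$ when $q<1$.

\subsection{Background on multiplicative chaos and Wiener chaos}

The measures $M_\eps(dy)=e^{2\gamma\X_\eps(y)-2\gamma^2c_\eps}dy$ converge weakly in probability, on compact sets, to a measure $M$. This measure has mean $dy$, has no atoms and charges every interval. Moreover $\sup_\eps\E[M_\eps([0,1])^p]<\infty$ for $0<p<1/\lambda$. See \cite{RV14,Ber17}. The covariance of $\X_\eps$ is $\ln_+\frac1{|x-y|\vee\eps}+O(1)$.

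We use the cone construction \cite{BM03,BJ14}. Let $\WW$ be a white noise on $\R\times\R_+$ with intensity $t^{-2}dy\,dt$. Then $\X(x)=\WW(\CC(x))$, where $\CC(x)=\{(y,t):|y-x|\le(t\wedge1)/2\}$. For a set $I$, the region $\CC(I)=\bigcap_{x\in I}\CC(x)$ has measure $\ln_+(1/\diam I)$. For an interval $I$ of length $|I|\le1$ and center $x_I$, put
\[
B_I=2\gamma\WW(\CC(I))-\lambda\ln\tfrac1{|I|},\qquad\text{so that}\quad\E[e^{pB_I}]=|I|^{-\psi(p)}.
\]
Exact scale invariance says that
\begin{equation}\label{scale}
M(x_I+|I|A)=|I|\,e^{B_I}M^I(A),\qquad A\subset[-\tfrac12,\tfrac12].
\end{equation}
Here $M^I$ has the law of $M$ on $[-\frac12,\frac12]$ and depends only on the noise in $\bigcup_{x\in I}\CC(x)\setminus\CC(I)$. By Girsanov's theorem, weighting the probability by $e^{pB_I}/\E[e^{pB_I}]$ amounts to the substitutions
\begin{equation}\label{girs}
M(dy)\to e^{2\lambda p\ln_+\frac1{\diam(I\cup\{y\})}}M(dy),\qquad B_J\to B_J+2\lambda p\ln_+\tfrac1{\diam(I\cup J)}.
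\end{equation}

Given $\WW$, let $W_M$ be a Gaussian random measure with variance $M$. For a symmetric kernel $K$, let $\II(K)$ be its double Wiener integral against $W_M$, and let $\|K\|^2=\iint K^2dM\,dM$. We write $\II_\eps$ and $\|\cdot\|_\eps$ when $M$ is replaced by $M_\eps$. We use three facts on the second Wiener chaos (\cite{NP12} for the first two, \cite{CW01} for the third):
\begin{gather}
c_q\|K\|^q\le\E\big[|\II(K)|^q\,\big|\,\WW\big]\le c_q^{-1}\|K\|^q\qquad(q>0),\label{hyper}\\
\E\big[\II(K)^3\,\big|\,\WW\big]=8\iiint K(y_1,y_2)K(y_2,y_3)K(y_3,y_1)\,M(dy_1)M(dy_2)M(dy_3),\label{trace}\\
\P\big(|\II(K)|<\delta\|K\|\,\big|\,\WW\big)\le C\sqrt\delta.\label{small}
\end{gather}
If $K$ is supported in $[-\frac s2,\frac s2]^2$ with $s\le1$, then \eqref{scale} gives
\begin{equation}\label{scaleK}
\E|\II(K)|^q=s^{q-\psi(q)}\,\E|\II(K(s\cdot,s\cdot))|^q,
\end{equation}
and the same identity holds for $\E\|K\|^q$.

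Let $k(x)=\sign(x)|x|^{\tH-1/2}1_{|x|\le1}$ and
\[
K[g](y,z)=\tfrac12\,(g(y)-g(z))\,k(y-z).
\]
Define $K_\eps[g]$ in the same way with $k_\eps$. Since $k_\eps$ is odd, $u_\eps(x)=\II_\eps(K_\eps[\phi(\cdot-x)])$. The limit field will be
\begin{equation}\label{defu}
u(x)=\II(K[\phi(\cdot-x)]).
\end{equation}

\subsection{Study of the joint moments of the chaos}

The first lemma extends \cite[Lemma 4.4]{CGRV} to intervals of different sizes and to small powers.

\begin{lemma}\label{l.two}
Fix $0<p<1/\lambda$ and $D\ge1$. Let $0<r\le R\le1$. Let $J,J'$ be intervals such that $|J|\le DR$, $|J'|\le Dr$, and $R/D\le|y-z|\le DR$ on $J\times J'$. Then
\[
\E[M(J)^pM(J')^p]\le C\,R^{2p-\psi(2p)}(r/R)^{p-\psi(p)}.
\]
The same bound holds for $M_\eps$, uniformly in $\eps$, with $\psi_+$ in place of $\psi$.
\end{lemma}

\begin{proof}
We use Kahane's interpolation. Let $Y,Y'$ be independent continuous centered Gaussian fields on $J\cup J'$ whose covariances differ by at most $\delta$. Let $\mathfrak m_t$ be the mean one exponential of $\sqrt tY+\sqrt{1-t}Y'$, viewed as a measure. Gaussian integration by parts shows that $G(t)=\E[\mathfrak m_t(J)^p\mathfrak m_t(J')^p]$ satisfies $|G'|\le\delta(p|p-1|+p^2)G$. A bounded change of covariance thus changes such a moment by a bounded factor. Applied to a single interval $I$ of bounded length, the same argument gives the usual bound $\E[M_\eps(I)^p]\le C|I|^p(|I|\vee\eps)^{-\psi(p)}$.

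Let $\eps'=1\wedge(\eps/R)$. Consider the field equal to $\Omega+\X^{(1)}_{\eps'}(\cdot/R)$ on $J$ and to $\Omega+\X^{(2)}_{\eps'}(\cdot/R)$ on $J'$. Here $\X^{(1)},\X^{(2)}$ are copies of $\X$, the variable $\Omega$ is centered Gaussian with variance $\ln\frac1{R\vee\eps}$, and all three are independent. The covariance of this field is within $O(1)$ of that of $\X_\eps$. Hence
\[
\E[M_\eps(J)^pM_\eps(J')^p]\le C\,R^{2p}(R\vee\eps)^{-\psi(2p)}\,(r/R)^p\big((r/R)\vee\eps'\big)^{-\psi(p)}.
\]
This gives the claim for $M_\eps$, and Fatou's lemma gives it for $M$.
\end{proof}

Our kernels vanish on the diagonal. This is what allows moments of order beyond $1/\lambda$.

\begin{lemma}\label{l.diag}
Let $0<q<q_*$ and $\omega(q)=q(\frac32+\tH)-\psi(q)$. For intervals $I$ of bounded length,
\[
\E\Big[\Big(\iint_{I^2}|y-z|^{1+2\tH}M(dy)M(dz)\Big)^{q/2}\Big]\le C|I|^{\omega(q)}.
\]
If $q\ge1$, the same bound holds for $M_\eps$, uniformly in $\eps$.
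\end{lemma}

\begin{proof}
Let $q\ge1$. Cover $I^2$ minus its diagonal by Whitney squares. There are $O(2^n)$ squares of side $2^{-n}|I|$, and $|y-z|\asymp2^{-n}|I|$ on each of them. By Lemma \ref{l.two}, the integral over such a square has moment of order $q/2$ at most $C(2^{-n}|I|)^{\omega(q)}$.

If $q\ge2$, we can sum by Minkowski's inequality provided that $\omega(q)>q/2$. This means $\lambda(q-1)<1+\tH$, which holds for $q<q_*$. If $1\le q\le2$, we can sum by subadditivity provided that $\omega(q)>1$. This holds because $\omega$ is concave and, by \eqref{hyp}, $\omega(1)>1$ and $\omega(2)>1$.

For $q<1$, reduce to $|I|\asymp1$ by \eqref{scale} and use Jensen's inequality.
\end{proof}

\subsection{Convergence and range of moments}

Introduce the kernel
\[
\Lambda(y,z)=|y-z|^{\frac12+\tH}\,\frac{|y|^{H-1/2}+|z|^{H-1/2}}{|y|+|z|},
\]
which is homogeneous of degree $\bH-1$. We have
\begin{equation}\label{dom}
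|g(y)|+|yg'(y)|\le C|y|^{H-1/2}\ \text{ for }y\ne0\quad\Longrightarrow\quad|K[g]|+|K_\eps[g]|\le C'\Lambda.
\end{equation}
Indeed, use the mean value theorem if $|y-z|\le(|y|+|z|)/4$, and the bound on $g$ otherwise.

\begin{lemma}\label{l.Lambda}
Let $0<q<q_*$ and $D\ge1$. Then $\sup_\eps\E\|\Lambda1_{[-D,D]^2}\|_\eps^q<\infty$. If $\Lambda$ is further restricted to $\{|y|\wedge|z|<\delta\}$, this supremum tends to $0$ with $\delta$. Both statements also hold for $M$.
\end{lemma}

\begin{proof}
Since $q_*>1$, we may assume $q\ge1$. Split the square into the regions $|y|\in\,]r/2,r]$, $|z|\in\,]R/2,R]$, with $r$ and $R$ dyadic. By symmetry take $r\le R$.

If $r\ge R/2$, then $\Lambda\le CR^{H-3/2}|y-z|^{1/2+\tH}$, and Lemma \ref{l.diag} bounds the moment of the region by $CR^{\xi_1(q)}$. Otherwise $\Lambda^2\le CR^{2\tH-1}(r^{2H-1}+R^{2H-1})$, and Lemma \ref{l.two} bounds it by
\[
C\,R^{\xi_1(q)}\,(r/R)^{q(H\wedge\frac12)-\psi_+(q/2)}.
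\]
Both exponents are positive by \eqref{range}. The triangle inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(1)]
By \eqref{hyper}, \eqref{dom} and Lemma \ref{l.Lambda}, formula \eqref{defu} defines a stationary process, and the three quantities are finite for $q<q_*$.

We prove convergence. By Lemma \ref{l.Lambda}, removing $\{|y-x|\wedge|z-x|<\delta\}$ from the kernels of $u_\eps(x)$ and $u(x)$ causes an error which is small in probability, uniformly in $\eps$. Call the remaining kernels $K_\eps$ and $K$. They are bounded, and $K_\eps\to K$ uniformly. The kernel $K$ is continuous off finitely many lines, which are null for $M\otimes M$. So there is a deterministic step kernel $K'$ such that $\|K-K'\|$ is small in probability, and $\|K_\eps-K'\|_\eps\to\|K-K'\|$ in probability. The integrals $\II_\eps$ of finitely many step kernels are continuous functions of the $M_\eps$-masses of finitely many intervals and of independent standard Gaussian variables. They therefore converge jointly in law. This proves the convergence of the marginals.

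Now let $K$ be the kernel of $u(0)$, or of $u(0)-u(y)$ with $y\ne0$. Since $H\ne\frac12$, we have $|K|\ge cr^{\bH-1}$ on $[r,2r]\times[3r,4r]$ for all small $r$. By \eqref{scale},
\[
\E\|K1_{[-4r,4r]^2}\|^{q_*}\ge c\,r^{\xi_1(q_*)}=c.
\]
If $\E\|K\|^{q_*}$ were finite, the left side would tend to $0$ with $r$ by dominated convergence. So the moments of order $q\ge q_*$ are infinite. The claim for $u_\eps$ follows from Fatou's lemma.
\end{proof}

\subsection{Decomposition of increments over pairs of scales}\label{ss.blocks}

Let $\du=u(\ell/2)-u(-\ell/2)=\II(K_\ell)$, where
\[
K_\ell=K[F_\ell],\qquad F_\ell(y)=\phi(y-\ell/2)-\phi(y+\ell/2).
\]
For $|y|\ge\ell$ we have
\begin{equation}\label{F}
|F_\ell(y)|+|yF_\ell'(y)|\le C\ell|y|^{H-3/2}.
\end{equation}
For small $\ell$, choose an integer $N$ such that $\theta:=N^{-1}\ln\frac1\ell\in[\frac9{10},1]$. Put $r_i=e^{-\theta i}$, so that $r_N=\ell$. Partition $\R$ into the sets
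\[
A_0=\{|y|>r_1\},\qquad A_i=\{r_{i+1}<|y|\le r_i\}\ \ (0<i<N),\qquad A_N=\{|y|\le\ell\}.
\]
We identify a pair $0\le i\le j\le N$ with the index $\n=(n_1,n_2,n_3)=(i,j-i,N-j)$. Let $K_\n$ be the restriction of $K_\ell$ to $(A_j\times A_i)\cup(A_i\times A_j)$, and let $Z_\n=\II(K_\n)$. Then $\du=\sum_\n Z_\n$. With the exponents evaluated at $q$, set
\[
\pi_\n=r_i^{\xi_1}(r_j/r_i)^{\xi_2}(\ell/r_j)^{\xi_3}=e^{-\theta(n_1\xi_1+n_2\xi_2+n_3\xi_3)}.
\]

\begin{lemma}\label{l.block}
For $0<q<q_*$ one has $\E\|K_\n\|^q\le C\pi_\n$, uniformly in $\ell$ and $\n$.
\end{lemma}

\begin{proof}
The kernels $K_\ell$ are supported in a fixed compact set. There are four cases.

If $j\le i+1$ and $j<N$, then $|K_\n|\le C\ell r_i^{H-5/2}|y-z|^{1/2+\tH}$ by \eqref{F}. Lemma \ref{l.diag} gives the bound $Cr_i^{\xi_1}(\ell/r_i)^q$.

If $j\le i+1$ and $j=N$, then $|K_\n|\le C\sum_\pm\Lambda(y\pm\frac\ell2,z\pm\frac\ell2)$ on a square of side $O(\ell)$. Lemma \ref{l.Lambda} and \eqref{scaleK} give the bound $C\ell^{\xi_1}$.

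If $i+2\le j<N$, then $K_\n^2\le C\ell^2r_j^{2H-3}r_i^{2\tH-1}$, and Lemma \ref{l.two} gives the bound $C\pi_\n$.

If $i+2\le j=N$, one must add $Cr_i^{2\tH-1}\sum_\pm|y\pm\frac\ell2|^{2H-1}$ to the previous bound on $K_\n^2$, where $y$ is the variable in $A_N$. By Lemma \ref{l.two}, the shell $|y\pm\frac\ell2|\asymp2^{-l}\ell$ contributes at most $C2^{-l\xi_2}\pi_\n$. These bounds can be summed because $\xi_2>0$ by \eqref{range}.
\end{proof}

For $q>1$ we have $\xi_1<\min(\xi_2,\xi_3)$, so $\pi_\n\le\ell^{\xi_1}e^{-c(N-i)}$. Minkowski's inequality then gives, for $1<q<q_*$ and $R\ge1$,
\begin{equation}\label{tail}
\E\|K_\ell\|^q\le C\ell^{\xi_1(q)},\qquad\E\|K_\ell1_{|y|\vee|z|>R\ell}\|^q\le CR^{-c}\ell^{\xi_1(q)}.
\end{equation}

\subsection{Skewness of increments}

\begin{proof}[Proof of Proposition \ref{p.skew}]
Let $g(x)=\sign(x)|x|^{-\mu}$ and $\Phi_l=\Phi(y_l)$. Off the diagonals, the mean of $M^{\otimes3}$ has density $\prod_{l<l'}(|y_l-y_{l'}|\wedge1)^{-2\lambda}$. Take the expectation in \eqref{trace} with $K=K_\ell$, and rescale the variables by $\ell$. Since $\ell^{1/2-H}F_\ell(\ell y)\to-\Phi(y)$, we obtain $\ell^{-\xi_1(3)}\E[(\du)^3]\to-S$, where
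\[
S=\iiint(\Phi_1-\Phi_2)(\Phi_2-\Phi_3)(\Phi_3-\Phi_1)\,g(y_1-y_2)g(y_2-y_3)g(y_3-y_1)\,dy_1dy_2dy_3.
\]
To justify this limit, note that by Cauchy--Schwarz a cyclic integral of three kernels, as in \eqref{trace}, is at most the product of their norms. On a cube $[-R,R]^3$ the convergence is thus dominated, by \eqref{dom} and Lemma \ref{l.Lambda} with $q=3$. Outside the cube, the integral of the absolute value is $O(R^{-c})$ uniformly in $\ell$, by \eqref{tail} and H\"older's inequality. In particular $S$ converges absolutely.

Hence $S=\lim_{\delta\to0}S_\delta$, where $S_\delta$ is defined with $g_\delta=g1_{|x|>\delta}\in L^2$ in place of $g$. We expand
\[
(\Phi_1-\Phi_2)(\Phi_2-\Phi_3)(\Phi_3-\Phi_1)=\sum_{\rm cyclic}(\Phi_1\Phi_2^2-\Phi_1^2\Phi_2).
\]
Each term is absolutely integrable in $S_\delta$, because $\Phi\in L^2$. As $f_H$ and $g_\delta$ are odd, we get
\[
S_\delta=12\int_\delta^\infty f_H(h)\,h^{1-3\mu}\,\rho(\delta/h)\,dh,\qquad\rho(\eta)=\int g_\eta(x)g_\eta(x+1)\,dx.
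\]
The function $\rho$ is bounded on $[\frac12,1]$. For $\eta\le\frac12$, the symmetry $x\mapsto-1-x$ gives
\[
\rho(\eta)=2\int_\eta^{1/2}x^{-\mu}\big((1+x)^{-\mu}-(1-x)^{-\mu}\big)dx+2\int_{1/2}^\infty x^{-\mu}(1+x)^{-\mu}dx.
\]
So $\rho$ is bounded, and $\rho(0^+)$ exists and is analytic in $\mu\in\,]\frac12,2[$. For $\mu<1$ it equals $2\mathrm B(1-\mu,2\mu-1)-\mathrm B(1-\mu,1-\mu)$, where $\mathrm B$ is the Beta function. By the reflection formula this is $r(\mu)$. By analyticity, $\rho(0^+)=r(\mu)$ on all of $]\frac12,\frac32[$.

The function $f_H$ is locally integrable, as the correlation of an $L^2$ function with an $L^1$ function. By \eqref{fbound} and $\frac12<\mu<\frac12+H$, the function $f_H(h)h^{1-3\mu}$ is integrable on $\R_+$. Dominated convergence gives $S=-C_3'$. Finally, $r(\mu)$ has the sign of $1-\mu$, and Theorem \ref{t.sign} gives the sign of the integral.
\end{proof}

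\subsection{Optimal regularity of the limiting process}

Put $\nu=2\sqrt\lambda-\lambda>0$, so that $h_*=\bH-\nu$. For a dyadic interval $I\subset[0,1]$, let $3I$ and $5I$ be its concentric dilates, and set
\[
a_I=|I|^{\nu-1}M(5I).
\]
A \emph{ray} is a nested sequence $(I_n)$ of dyadic intervals with $|I_n|=2^{-n}$. The proof of the next lemma follows \cite{AHS24}. It uses first moments only, so it does not need independence between branches.

\begin{lemma}\label{l.rays}
Almost surely, $\sum_Ia_I^p<\infty$ for all large $p$, and $\sup_{\rm rays}\sum_na_{I_n}^\delta<\infty$ for all $\delta>0$.
\end{lemma}

\begin{proof}
It suffices to treat the dyadic subintervals of a fixed dyadic interval $I^\circ$ of length $\frac18$. Put $V_I=\nu\ln(8|I|)+B_{5I}-B_{5I^\circ}$, and let $m_I$ be the total mass of $M^{5I}$. By \eqref{scale}, $a_I=Ce^{B_{5I^\circ}}e^{V_I}m_I$. The variable $m_I$ is independent of the values of $V$ at $I$ and at its ancestors.

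Along each ray, $V$ is a Gaussian random walk started at $0$. Its steps have mean $-2\sqrt\lambda\ln2$ and variance $2\lambda\ln2$. Let $t=\lambda^{-1/2}$, and let $S$ be the centered Gaussian walk with the same variance. A change of mean gives, for $G\ge0$,
\begin{equation}\label{many}
\E\sum_{|I|=2^{-n}|I^\circ|}G(\text{path of $V$ from $I^\circ$ to $I$})=\E\big[e^{-tS_n}G(S_0,\dots,S_n)\big].
\end{equation}
Apply this at the first passage above a level $D>0$. It shows that the event $\mathcal E=\{\sup_IV_I\le D\}$ has probability at least $1-e^{-tD}$. So we may fix $D$ and work on $\mathcal E$.

Let $\mathcal N_j$, $j\ge1$, be the number of visits of $S$ to $[D-j,D]$ before it first exceeds $D$. From any point of this interval, the walk is above $D$ after $j^2$ steps with probability at least $c$. Hence $\P(\mathcal N_j>ij^2)\le e^{-ci}$ for all integers $i\ge 1$. We draw two conclusions from this and \eqref{many}.

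First, the probability that $\mathcal E$ holds and that some ray visits $[D-j,D]$ more than $j^4$ times is at most $e^{tj-cj^2}$. By the Borel--Cantelli lemma, $\sup_{\rm rays}\sum_ne^{\delta V_{I_n}}<\infty$ on $\mathcal E$, for every $\delta>0$.

Second, choose $t<p<p'<1/\lambda$. Then
\[
\E\Big[1_{\mathcal E}\sum_Ie^{pV_I}(1+m_I^{p'})\Big]\le C\sum_je^{-(p-t)j}\,\E[\mathcal N_j]<\infty.
\]
So on $\mathcal E$ we have $\sum_Ie^{pV_I}<\infty$ and $a_I\le Ce^{(1-p/p')V_I}$, with a random $C$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.paths}(1)]
By stationarity we work on $[0,1]$. Let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $n\ge0$ set
\[
\phi_n=\phi\cdot\big(\chi(2^n\cdot)-\chi(2^{n+1}\cdot)\big),\qquad u_n(x)=\II(K[\phi_n(\cdot-x)]).
\]
Define $u_{-1}$ in the same way from $\phi\cdot(1-\chi)$. The kernels of these processes are smooth functions of $x$ with values in $L^2(M\otimes M)$, so the processes have smooth modifications. By \eqref{dom} and dominated convergence, $\sum_nu_n(x)=u(x)$ in probability for each $x$.

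Let $I$ be dyadic of length $2^{-n}$, with ancestors $I_0\supset\dots\supset I_n=I$. Let $x\in I$, $l\in\{0,1,2\}$ and $g=2^{-nl}\phi_n^{(l)}(\cdot-x)$. Then $g$ is supported in $3I$, and $|g|+2^{-n}|g'|\le C2^{n(1/2-H)}$. It follows that $K[g]^2\le C2^{n(1-2H)}2^{j(1-2\tH)}$ on $3I\times(5I_j\setminus5I_{j+1})$ for $j<n$. The same bound holds on $(5I)^2$ with $j=n$. Up to symmetry these sets cover the support of $K[g]$. Therefore
\[
\|K[g]\|^2\le C2^{-2nh_*}a_I\sum_{j\le n}2^{-(n-j)(\nu-2\tH)}a_{I_j}\le C2^{-2nh_*}\bar a_I^2,
\qquad\bar a_I:=\sum_{j\le n}2^{-(n-j)\nu}a_{I_j}.
\]
Define $\eta_I$ by
\[
\sup_I\big(|u_n|+2^{-n}|u_n'|\big)=2^{-nh_*}\bar a_I\eta_I.
\]
By \eqref{hyper} and the inequality $\sup_I|v|\le\int_I(2^n|v|+|v'|)$, each conditional moment of $\eta_I$ given $\WW$ is bounded uniformly in $I$.

For large $p$, H\"older's inequality gives $\bar a_I^p\le C\sum_j2^{-(n-j)\nu p/2}a_{I_j}^p$. Hence $\sum_I\bar a_I^p\le C\sum_Ia_I^p<\infty$. Taking conditional expectations, we find $\sum_I\bar a_I^p\eta_I^{2p}<\infty$ almost surely. Thus, with a random $C$,
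\begin{equation}\label{un}
\sup_I\big(|u_n|+2^{-n}|u_n'|\big)\le C2^{-nh_*}\bar a_I^{1/2}.
\end{equation}
By Lemma \ref{l.rays}, the sums $\sum_n\bar a_{I_n}^{1/4}$ are bounded uniformly over rays. Also $\max_{|I|=2^{-n}}\bar a_I\to0$. So $\sum_{n\ge n_0}\bar a_{I_n}^{1/2}\to0$ uniformly over rays as $n_0\to\infty$. If $h_*\ge0$, the series $\sum_nu_n$ therefore converges uniformly on $[0,1]$.

If $h_*>0$, then \eqref{un} and $h_*<1$ give
\[
|u(x)-u(y)|\le C\sum_{n\ge-1}2^{-nh_*}\min(1,2^n|x-y|)\le C|x-y|^{h_*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.paths}(2)]
Choose $0<\beta<\sqrt2$ and $h'$ with $\bH+\lambda-2\gamma\beta<h'<h$. For a dyadic interval $I$ of length $\ell$, let $K_I$ be the kernel of the increment of $u$ over $I$. Put $J=x_I+[\ell,2\ell]$ and $J'=x_I+[3\ell,4\ell]$. Since $\Phi$ is strictly monotone on $]\frac12,\infty[$, for small $\ell$ we have
\[
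\|K_I\|^2\ge c\,\ell^{2\bH-2}M(J)M(J').
\]

Let $M^{(\beta)}$ be the GMC of $\X$ with parameter $\beta$. It charges every interval. By Girsanov's theorem, under the measure $\P(d\WW)M^{(\beta)}(dx)$ and given $x$, the law of $M$ away from $x$ is that of $(|y-x|\wedge1)^{-2\gamma\beta}M(dy)$ under $\P$. Under $\P$, the masses $M(J)$ and $M(J')$ are $\ell^{1+\lambda+o(1)}$ in probability, by \eqref{scale}. Let $I$ be the dyadic interval of length $\ell$ containing $x$. Under the shifted law, the probability that $\|K_I\|\ge\ell^{h'}$ thus tends to $1$, so this event occurs for infinitely many $\ell$.

Almost surely, then, every open interval contains arbitrarily short dyadic intervals $I$ with $\|K_I\|\ge|I|^{h'}$. Given $\WW$, choose such a sequence in a fixed interval with rational endpoints. By \eqref{small}, $|\II(K_I)|/|I|^h\to\infty$ in probability along this sequence. So its supremum is almost surely infinite.
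\end{proof}

\section{Exact asymptotics of the $q^{th}$ moments of increments}\label{s.equiv}

We prove Theorem \ref{t.main}(2), with the notation of Section \ref{ss.blocks}. Fix $0<q<q_*$. We call $l\in\{1,2,3\}$ \emph{active} if $\xi_l=\tau$, so there are $m$ active values. If $q>1$, only $l=1$ is active. If $l=2$ is active, then $q\le\frac23$.

The plan is to group the blocks $Z_\n$ into large cells. We show that the moment of each relevant cell has an exact equivalent, and that the moments of different cells add up.

\subsection{Decorrelation of the blocks}

Write $|\n-\n'|=|i-i'|+|j-j'|$.

\begin{lemma}\label{l.cross}
One has $\E|Z_\n Z_{\n'}|^{q/2}\le C\sqrt{\pi_\n\pi_{\n'}}\,e^{-c|\n-\n'|}$.
\end{lemma}

\begin{proof}
Let $B_i=B_{[-r_i,r_i]}$ and $t_i=\ln\frac1{2r_i}$ for $i\ge1$, and let $B_0=t_0=0$. Write $\|K_\n\|=w_\n Y_\n$, where
\[
w_\n=\ell r_j^{H-1}r_i^{\tH}e^{(B_i+B_j)/2},\qquad\text{so that}\quad\E[w_\n^q]\asymp\pi_\n.
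\]
By \eqref{girs}, a weight $e^{pB_l}$ multiplies $M$ on $A_i$ by $e^{2\lambda pt_{i\wedge l}+O(1)}$, and it shifts $B_i$ by $2\lambda pt_{i\wedge l}$. It therefore changes every $Y_\n$ by a factor bounded above and below. The same is true of a product of four such weights.

Using the weight $w_\n^q$ and Lemma \ref{l.block}, we get $\E[Y_\n^q]\le C$. Now use \eqref{hyper}, the weight $(w_\n w_{\n'})^{q/2}$ and the Cauchy--Schwarz inequality:
\[
\E|Z_\n Z_{\n'}|^{q/2}\le C\,\E[(w_\n w_{\n'})^{q/2}]\,\E[(Y_\n Y_{\n'})^{q/2}]\le C\,\E[(w_\n w_{\n'})^{q/2}].
\]
For jointly Gaussian $G,G'$ one has $\E[e^{(G+G')/2}]=(\E[e^G]\E[e^{G'}])^{1/2}e^{-\Var(G-G')/8}$. It remains to check that $\Var(B_i+B_j-B_{i'}-B_{j'})\ge c|\n-\n'|$. This variable is an integer combination of the independent increments $B_l-B_{l-1}$. Since $i\le j$ and $i'\le j'$, the absolute values of the coefficients add up to $|\n-\n'|$, which gives the bound.
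\end{proof}

\subsection{Two well separated scales}

We write $M(f)=\int f\,dM$.

\begin{lemma}\label{l.fusion}
Let $0<p\le\frac12$, let $D\subset\R\setminus\{0\}$ be compact, and let $s_n\to0$. Let $f_n\to f$ in $L^1([-\frac12,\frac12])$ and $g_n\to g$ in $L^1(D)$, all these functions being nonnegative. Then
\[
s_n^{\psi(p)-p}\,\E\big[M(f_n(\cdot/s_n))^pM(g_n)^p\big]\longrightarrow\E[M(f)^p]\,\E[M(\bar g)^p],
\]
where $\bar g(z)=g(z)(|z|\wedge1)^{-2\lambda p}$.
\end{lemma}

\begin{proof}
Let $I=[-\frac{s_n}2,\frac{s_n}2]$. By \eqref{scale} and \eqref{girs}, the left side equals $\E[M^I(f_n)^pM(\bar g_n)^p]$, where $\bar g_n\to\bar g$ in $L^1(D)$.

Let $\mathcal R=\bigcup_{y\in I}\CC(y)\setminus\CC(I)$. On $D$, let $M^\circ$ be the chaos built from the noise outside $\mathcal R$. It is independent of $M^I$. For $z\in D$, the region $\CC(z)\cap\mathcal R$ has measure
\[
\ln_+\frac1{|z|-s_n/2}-\ln_+\frac1{|z|+s_n/2}=O(s_n).
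\]
The density of $M$ with respect to $M^\circ$ at $z$ is thus a mean one lognormal variable of variance $O(s_n)$, independent of $M^\circ$. Hence $\E|M(\bar g_n)-M^\circ(\bar g_n)|=O(\sqrt{s_n})$.

Since $2p\le1$, H\"older's inequality allows us to replace $M(\bar g_n)$ by $M^\circ(\bar g_n)$. The expectation then factorizes. Each factor converges, because $M(f_n)\to M(f)$ and $M^\circ(\bar g_n)\to M(\bar g)$ in $L^1(\P)$.
\end{proof}

\subsection{Analyzing the contribution of one cell}

Fix a large integer $L$. Let $N$ be the smallest integer with $N\ge\ln\frac1\ell$ and $N+1=L(N'+1)$ for some integer $N'$. Then $\theta\le1$, and $\theta\to1$ as $\ell\to0$.

For $0\le a\le b\le N'$, the \emph{cell} $Q=(a,b)$ is the set of indices with $\lfloor i/L\rfloor=a$ and $\lfloor j/L\rfloor=b$. Its three coordinates are $a$, $b-a$ and $N'-b$. A cell is \emph{principal} if its inactive coordinates are zero. Put $Z_Q=\sum_{\n\in Q}Z_\n$.

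\begin{lemma}\label{l.cell}
There is $c_L\in\,]0,\infty[$ such that $\ell^{-\tau}\E|Z_Q|^q\to c_L$ whenever $\ell\to0$ and $Q$ is a principal cell whose active coordinates tend to infinity.
\end{lemma}

\begin{proof}
Let $\BB_a=\bigcup_{\lfloor i/L\rfloor=a}A_i$. Define the scales
\[
s_0=1,\qquad s_a=2r_{aL}\ \ (0<a<N'),\qquad s_{N'}=2e^L\ell.
\]
Then $\BB_a\subset[-\frac{s_a}2,\frac{s_a}2]$ for $a>0$. Each coordinate of $Q$ is either zero or tends to infinity. So the endpoints of $\BB_a/s_a$ and $\BB_b/s_b$ converge, and on the latter set
\[
\ell^{-1}s_b^{\frac32-H}F_\ell(s_by)\longrightarrow
\begin{cases}
-\phi'(y)&\text{if }b=0,\\
(\frac12-H)\sign(y)|y|^{H-3/2}&\text{if }b\to\infty\text{ and }N'-b\to\infty,\\
2e^L\big(|y-x_L|^{H-1/2}-|y+x_L|^{H-1/2}\big)&\text{if }b=N',
\end{cases}
\]
where $x_L=e^{-L}/4$. The limit is not constant, because $H\ne\frac12$ and $L$ is large. We claim that
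\begin{equation}\label{cell}
\E|Z_Q|^q\sim c\,s_a^{\xi_1}(s_b/s_a)^{\xi_2}(\ell/s_b)^{\xi_3},
\end{equation}
with a constant $c\in\,]0,\infty[$ that does not depend on the sequence of cells. The three ratios in \eqref{cell} have product $\ell$. The inactive ones are constant and the active ones carry the exponent $\tau$. So \eqref{cell} implies the lemma.

\medskip\noindent\underline{Case $a=b$.}
The kernel $\ell^{-1}s_b^{2-\bH}K_\ell(s_b\cdot,s_b\cdot)$, restricted to $(\BB_b/s_b)^2$, converges off finitely many lines to a nonzero kernel. If $b<N'$, it is dominated by $C|y-z|^{1/2+\tH}$ on a compact set, by \eqref{F}. If $b=N'$, it is dominated by $C\sum_\pm\Lambda(y\pm x_L,z\pm x_L)$. By Lemmas \ref{l.diag} and \ref{l.Lambda} and by \eqref{hyper}, its double integral converges in $L^q$ to a nonzero variable. This is \eqref{cell} if $b=0$. Otherwise \eqref{cell} follows from \eqref{scaleK}.

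\medskip\noindent\underline{Case $b-a\to\infty$.}
Here $q\le\frac23$. On $\BB_b\times\BB_a$, replace $2K_\ell(y,z)$ by $-F_\ell(y)k(z)$. Then $Z_Q$ becomes
\[
Z_Q'=-\int_{\BB_b}F_\ell\,dW_M\,\int_{\BB_a}k\,dW_M.
\]
Given $\WW$, the two factors are independent Gaussian variables. So $\E|Z_Q'|^q$ is a constant times
\[
\E\big[M(F_\ell^21_{\BB_b})^{q/2}M(k^21_{\BB_a})^{q/2}\big].
\]
If $a>0$, rescale by $s_a$ using \eqref{scale}. Then apply Lemma \ref{l.fusion} with $p=q/2$, $s_n=s_b/s_a$ and
\[
f_n=\ell^{-2}s_b^{3-2H}(F_\ell^21_{\BB_b})(s_b\cdot),\qquad g_n=s_a^{1-2\tH}(k^21_{\BB_a})(s_a\cdot).
\]
This gives \eqref{cell} for $Z_Q'$.

The square of the error made on the kernel is at most
\[
2F_\ell(y)^2\sup_{y'\in\BB_b}\big(k(y'-z)+k(z)\big)^2+C\ell^2s_a^{2H-3}\,s_a^{2\tH-1}1_{|z|\le2}.
\]
Each term is a function of $y$ times a function of $z$. Normalize them as above. In the first term $g_n\to0$ in $L^1$, by bounded convergence. In the second term $f_n=O((s_b/s_a)^{3-2H})\to0$. By Lemma \ref{l.fusion} and \eqref{hyper}, $\E|Z_Q-Z_Q'|^q$ is negligible.
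\end{proof}

\subsection{Summing over the cells}

If $q>1$, the only principal cell is $Q=(N',N')$. By \eqref{tail}, $\E|\du-Z_Q|^q\le Ce^{-cL}\ell^\tau$. Let $\ell\to0$ using Lemma \ref{l.cell}, and then let $L\to\infty$. This shows that $\ell^{-\tau}\E|\du|^q$ has a finite limit.

Now let $q\le1$. For real numbers $z_Q$ one has
\begin{equation}\label{elem}
\Big|\,\big|\textstyle\sum_Qz_Q\big|^q-\sum_Q|z_Q|^q\Big|\le\displaystyle\sum_{Q\ne Q'}|z_Qz_{Q'}|^{q/2},
\end{equation}
where the last sum is over ordered pairs. Indeed, if $|z_{Q_0}|$ is the largest, the left side is at most $2\sum_{Q\ne Q_0}|z_Q|^q$.

If the cell of $\n$ is principal, let $d(\n)$ be the distance from $\n$ to the other cells. Otherwise let $d(\n)=0$. We use \eqref{elem}, subadditivity, Lemmas \ref{l.block} and \ref{l.cross}, and $2\sqrt{\pi_\n\pi_{\n'}}\le\pi_\n+\pi_{\n'}$. With constants independent of $L$, they give
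\begin{equation}\label{error}
\Big|\,\E|\du|^q-\sum_{Q\ \rm principal}\E|Z_Q|^q\Big|\le C\sum_\n\pi_\n e^{-cd(\n)}.
\end{equation}

We estimate the right side. The ratio $\pi_\n/\ell^\tau$ depends only on the inactive coordinates of $\n$, and it decays exponentially in them. So the indices with an inactive coordinate larger than $\sqrt L$ contribute $O(e^{-c\sqrt L}\ell^\tau N^{m-1})$.

Fix the inactive coordinates, all at most $\sqrt L$, and let the active ones vary. Consider each of the numbers $i=n_1$ and $j=n_1+n_2$. If it involves none or all of the active coordinates, it is within $2\sqrt L$ of $0$ or of $N$. Otherwise it becomes equidistributed modulo $L$ as $N\to\infty$. Hence, apart from a proportion $O(L^{-1/2})$ of the indices, both $i$ and $j$ are at distance more than $2\sqrt L$ from $\{L,2L,\dots,N'L\}$. For such an index the cell is principal and $d(\n)\ge\sqrt L$. For small $\ell$, the right side of \eqref{error} is therefore at most $CL^{-1/2}\ell^\tau N^{m-1}$.

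The number of principal cells is equivalent to $(N/L)^{m-1}/(m-1)!$. Each of them satisfies $\E|Z_Q|^q\le CL^2\ell^\tau$. The proportion of them having an active coordinate below a fixed bound tends to $0$. Since $N\sim\ln\frac1\ell$, Lemma \ref{l.cell} gives
\[
\limsup_{\ell\to0}\Big|\frac{\E|\du|^q}{\ell^\tau(\ln\frac1\ell)^{m-1}}-\frac{c_L}{(m-1)!\,L^{m-1}}\Big|\le CL^{-1/2}.
\]
As $L$ is arbitrary, the first ratio has a finite limit $C_q$.

It remains to prove that $C_q>0$, for all $q<q_*$. The kernels of the $Z_Q$ are restrictions of $K_\ell$ to disjoint sets. By \eqref{hyper}, for every family $\mathcal F$ of cells,
\[
\E|\du|^q\ge c\,\E\Big|\sum_{Q\in\mathcal F}Z_Q\Big|^q.
\]
If $m=1$, take the unique principal cell and apply Lemma \ref{l.cell}. If $m\ge2$, then $q\le1$. Fix $L$, and let $\mathcal F$ consist of a proportion at least $cD^{-2}$ of the principal cells, at mutual distances at least $D$. By \eqref{elem} and Lemmas \ref{l.cross} and \ref{l.cell},
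\[
\E\Big|\sum_{Q\in\mathcal F}Z_Q\Big|^q\ge\big(c_L-CL^2e^{-cD}-o(1)\big)\,\ell^\tau\,\#\mathcal F.
\]
For large fixed $D$ this is at least $c\,\ell^\tau N^{m-1}$. The proof of Theorem \ref{t.main} is complete.\qed

\appendix
\section{The function $f_H$ and its sign}

We prove Theorem \ref{t.sign}. Put $\alpha=H-\frac12$, so that $0<|\alpha|<\frac12$.

\subsection{A duality between $h$ and $1/h$}

Let $g_\eta(x)=(x^2+\eta^2)^{\alpha/2}$ and $\Delta_\ell g(x)=g(x+\frac\ell2)-g(x-\frac\ell2)$. The function $\Delta_\ell g_\eta$ is odd, bounded and square integrable. Expanding a cube gives
\[
\int\Delta_\ell g_\eta(x)\,\Delta_\ell g_\eta(x+h)^2dx=-\frac16\int(\Delta_h\Delta_\ell g_\eta)^3 .
\]
The right side is symmetric in $h$ and $\ell$, hence so is the left side. Let $\eta\to0$ on the left. For positive $h\ne\ell$ the singularities of the two factors are distinct, so the convergence is dominated. The limit is homogeneous of degree $3\alpha+1$ in $(h,\ell)$. Thus
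\begin{equation}\label{dual}
f_H(h)=h^{3\alpha+1}f_H(1/h).
\end{equation}
It is therefore enough to treat $h\ge1$. If $h=1$ and $H\le\frac16$, the only nonintegrable singularity in \eqref{fH} is equivalent to $+|x+\frac12|^{3\alpha}$, so $f_H(1)=+\infty$. We leave this case aside from now on.

\subsection{A one-sided integral representation}

Let $\beta=\pi\alpha/2$ and $\kappa=\sin3\beta/\sin\beta=1+2\sin\pi H$. With $p_\pm=(\frac12\pm y)^\alpha$, define the integrable function
\[
\varrho(y)=\begin{cases}\kappa\,\Phi(y)^2&\text{if }y<-\frac12,\\ p_-(\kappa p_--2p_+)&\text{if }|y|<\frac12.\end{cases}
\]

\begin{lemma}\label{l.contour}
The identity
\[
\int_\R v\,\Phi^2=4\sin^2\beta\int_{-\infty}^{1/2}v\,\varrho
\]
holds for $v=\Phi(\cdot-h)$ with $h\ge1$. If $\alpha>0$, it also holds for $v(y)=\sign(y-\frac12)|y-\frac12|^{\alpha-1}$.
\end{lemma}

\begin{proof}
In the upper half plane, with principal branches, let $w(z)=(z+\frac12)^\alpha-(z-\frac12)^\alpha$. Its boundary values are $\Phi$ on $]\frac12,\infty[$, $p_+-e^{2i\beta}p_-$ on $]-\frac12,\frac12[$, and $e^{2i\beta}\Phi$ on $]-\infty,-\frac12[$.

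Let $V(z)=w(z-h)$ in the first case, and $V(z)=(z-\frac12)^{\alpha-1}$ in the second. In both cases $\operatorname{Re}(e^{-i\beta}V)=v\cos\beta$ on $\R$, and $V=e^{2i\beta}v$ on $]-\infty,\frac12[$. The function $Vw^2$ is $O(|z|^{3\alpha-3})$ at infinity, and its singularities on $\R$ are powers with exponents larger than $-1$. By Cauchy's theorem, $\int_\R Vw^2=0$. Multiply by $e^{-i\beta}$ and take real parts:
\[
\cos\beta\int_{1/2}^\infty v\,\Phi^2=-\int_{-\infty}^{1/2}v\,\operatorname{Re}(e^{i\beta}w^2).
\]
Finally, $\Phi^2-\operatorname{Re}(e^{i\beta}w^2)/\cos\beta=4\varrho\sin^2\beta$ on $]-\infty,\frac12[$. This follows from
\[
\cos\beta-\cos3\beta=4\sin^2\beta\cos\beta,\qquad\cos\beta-\cos5\beta=4\kappa\sin^2\beta\cos\beta.\qedhere
\]
\end{proof}

For $y<\frac12$ and $h\ge1$ we have $\Phi(y-h)=-\alpha\int_{h-1/2}^{h+1/2}(x-y)^{\alpha-1}dx$. Hence
\begin{equation}\label{rep}
(\tfrac12-H)f_H(h)=4\alpha^2\sin^2\beta\int_{h-1/2}^{h+1/2}P(x)\,dx,\qquad P(x)=\int_{-\infty}^{1/2}(x-y)^{\alpha-1}\varrho(y)\,dy.
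\end{equation}
Together with \eqref{dual}, this gives
\begin{equation}\label{fbound}
f_H(h)=O(h^{H-3/2})\quad(h\to\infty),\qquad f_H(h)=O(h^{2H+1})\quad(h\to0^+).
\end{equation}

\subsection{Positivity}

By \eqref{rep}, it remains to show that $P(x)>0$ for $x>\frac12$. The ratio $p_+/p_-$ is a monotone bijection from $]-\frac12,\frac12[$ onto $]0,\infty[$. So $\varrho$ changes sign exactly once in that interval, at a point $y_0$.

\medskip\noindent\underline{Case $H>\frac12$.}
Here $\varrho>0$ on $]-\infty,y_0[$ and $\varrho<0$ on $]y_0,\frac12[$. Let $v$ be the second function of Lemma \ref{l.contour}. Then $\Phi'(y)=-\alpha(v(y)+v(-y))$. Since $\int\Phi'\Phi^2=0$ and $\Phi^2$ is even, we have $\int v\Phi^2=0$. By the lemma, $P(\frac12)=0$.

The function $\chi(y)=\big(\frac{1/2-y}{x-y}\big)^{1-\alpha}$ is strictly decreasing on $]-\infty,\frac12[$. Therefore
\[
P(x)=P(x)-\chi(y_0)P(\tfrac12)=\int_{-\infty}^{1/2}(\tfrac12-y)^{\alpha-1}\big(\chi(y)-\chi(y_0)\big)\varrho(y)\,dy>0.
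\]

\medskip\noindent\underline{Case $H<\frac12$.}
Here $\varrho<0$ on $]-\frac12,y_0[$, and $\varrho>0$ on $]-\infty,-\frac12[$ and on $]y_0,\frac12[$. Since $(x-y)^{\alpha-1}$ increases with $y$,
\[
P(x)>(x-y_0)^{\alpha-1}\int_{-1/2}^{1/2}\varrho=(x-y_0)^{\alpha-1}\Big(\frac\kappa{2H}-2\,\mathrm B(H+\tfrac12,H+\tfrac12)\Big).
\]
Put $t=2H\in\,]0,1[$. By Jensen's inequality and convexity,
\[
\mathrm B(H+\tfrac12,H+\tfrac12)\le\mathrm B(\tfrac12,\tfrac12)^{1-t}=\pi^{1-t}\le1+(\pi-1)(1-t).
\]
Since $(2\pi-3)t(1-t)<1$, we get
\[
2t\,\mathrm B(H+\tfrac12,H+\tfrac12)\le2t+2(\pi-1)t(1-t)<1+t(3-t)\le1+2\sin\frac{\pi t}2=\kappa.
\]
For the last inequality, note that $2\sin\frac{\pi t}2-t(3-t)$ vanishes at $0$ and $1$, has positive derivative at $0$, and is first convex and then concave on $[0,1]$. Thus $P(x)>0$, and Theorem \ref{t.sign} is proved.\qed

\end{document}
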